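\documentclass[11pt]{article}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\ex}{\operatorname{ex}}
\newcommand{\EX}{\operatorname{EX}}
\newcommand{\SPEX}{\operatorname{SPEX}}
\newcommand{\mis}{\operatorname{mis}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\eps}{\varepsilon}

\title{A short proof of the Wu--Lu counterexample to the Fang--Lin conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fang and Lin conjectured that if $F$ is edge-color-critical with $\chi(F)=r+1$, then the large non-$r$-partite $F$-free graphs of greatest spectral radius also have the most edges. Wu and Lu [arXiv:2609.37208] refuted this by showing that the two extremal families are disjoint for $F=K_1\vee\mu(K_3)$, where $\mu$ is the Mycielski operation. We give a short proof of their theorem, with the same error terms. It consists of two elementary counts of missing pairs in a $4$-partition and one cleaning step. It needs no symmetrization, no reduction to templates and no eigenvalue expansion.
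\medskip

\noindent\textbf{Keywords.} non-$r$-partite graph; spectral radius; color-critical graph; degree stability; Mycielskian.

\noindent\textbf{MSC 2020.} 05C35, 05C50.
\end{abstract}

\section{Introduction}

By Tur\'an's theorem \cite{Turan}, no $K_{r+1}$-free graph of order $n$ has more edges than the balanced complete $r$-partite graph $T_{n,r}$, whose size we denote by $t_r(n)$. Call a graph \emph{edge-color-critical} if its chromatic number drops when a suitable edge is removed. If such a graph of chromatic number $r+1$ is forbidden and $n$ is large, then $T_{n,r}$ still has the most edges, by a theorem of Simonovits \cite{Simonovits}. It also has the greatest adjacency spectral radius $\rho$, by a theorem of Nikiforov \cite{Nikiforov2009}.

It is natural to ask what happens once all $r$-partite graphs are excluded. For cliques, the edge version was solved by Brouwer \cite{Brouwer} and by Kang and Pikhurko \cite{KangPikhurko}. The spectral version was solved by Lin, Ning and Wu \cite{LinNingWu} for $r=2$ and by Li and Peng \cite{LiPeng} in general. Simonovits \cite{SimonovitsAdditional} developed a general theory of edge problems with chromatic side conditions.

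Let $F$ be edge-color-critical with $\chi(F)=r+1$, and consider the $F$-free graphs of order $n$ that are not $r$-partite. We write $\ex_{r+1}(n,F)$ for their maximum size, $\EX_{r+1}(n,F)$ for those of maximum size, and $\SPEX_{r+1}(n,F)$ for those of maximum spectral radius. The conjecture of Fang and Lin \cite{FangLin} states that
\[
\SPEX_{r+1}(n,F)\subseteq\EX_{r+1}(n,F)
\]
when $n$ is large. It holds for certain theta graphs \cite{FangLin}, for complete split graphs \cite{WangChenZhang}, and under the hypotheses of a reduction theorem of O and Wu \cite{OWu}. Wu and Lu \cite{WuLu} showed that it fails in general. Their example is the cone over the Mycielskian $\mu(K_3)$ of a triangle \cite{Mycielski}.

\begin{theorem}[Wu and Lu \cite{WuLu}]\label{thm:main}
Let $F=K_1\vee\mu(K_3)$ and let $n$ be sufficiently large. Then
\[
\ex_5(n,F)=t_4(n)-\frac n2+O(1),
\]
while each $G\in\SPEX_5(n,F)$ has
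\[
e(G)=t_4(n)-\frac{3n}4+O(1)
\qquad\text{and}\qquad
\rho(G)=\frac{3n}4-\frac34+O(n^{-1}).
\]
Hence $\SPEX_5(n,F)\cap\EX_5(n,F)=\varnothing$, and the Fang--Lin conjecture is false.
\end{theorem}

The proof in \cite{WuLu} determines the shape of extremal graphs. It starts from the cleaning and Perron-vector lemmas of \cite{OWu} and an edge-spectral Tur\'an theorem, builds a bounded certificate of non-$4$-colorability, and symmetrizes around that certificate. It then balances the classes and expands the spectral radius of the resulting templates. We avoid these steps by proving the following inequalities for all graphs, extremal or not. Together with two constructions they give Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:bounds}
Let $F=K_1\vee\mu(K_3)$, and let $G$ be an $F$-free non-$4$-partite graph of sufficiently large order $n$. Then
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.4em]
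\item $e(G)\le\frac38n^2-\frac12n+O(1)$;
\item $\rho(G)\le\frac34(n-1)+O(n^{-1})$;
\item if $\rho(G)\ge\frac34(n-1)-10^{-4}$, then $\frac23\rho(G)^2-O(1)\le e(G)\le\frac38(n-1)^2+O(1)$.
\end{enumerate}
\end{theorem}

The argument runs as follows. Deleting the boundedly many vertices with small Perron entry leaves an almost complete $4$-partite graph. If a deleted vertex has neighbors in all four classes, then all but four of its edges to these classes can be charged to missing pairs. This costs as much as losing the vertex altogether. Otherwise the partition extends to the whole graph with boundedly many edges inside classes, and one such edge forces about $n/2$ missing pairs. Either these are concentrated at one vertex, which returns us to the first situation, or they push the spectral radius too low.

The graph $F$, the two constructions (one slightly modified here), and the way of embedding $F$ with its root at an exceptional vertex are due to Wu and Lu. Reaching large minimum degree by deleting vertices of small Perron entry is an idea of Nikiforov \cite{Nikiforov2008}; see also Keevash, Lenz and Mubayi \cite{KLM}. Our use of vertex weights follows Motzkin and Straus \cite{MotzkinStraus} and Nikiforov \cite{Nikiforov2002}. Counting non-neighbors of a bounded configuration is familiar from the clique case \cite{Brandt,KangPikhurko}. The only outside results used in the proof are the two classical theorems stated in Theorem~\ref{thm:quoted}.

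Section~\ref{sec:constructions} describes $F$ and the constructions. Section~\ref{sec:finite} contains the two counting lemmas, and Section~\ref{sec:global} derives Theorem~\ref{thm:bounds} from them. Section~\ref{sec:main} deduces Theorem~\ref{thm:main}. All implied constants are absolute, and we use $t_4(n)=\frac38n^2+O(1)$ without comment.

\section{The forbidden graph and the two constructions}\label{sec:constructions}

\subsection{The forbidden graph}

The graph $M=\mu(K_3)$ consists of a \emph{triangle} $a_1a_2a_3$, three \emph{shadows} $u_1,u_2,u_3$ and a \emph{root} $u$. The shadow $u_i$ is joined to $u$ and to the two vertices $a_j$ with $j\ne i$. We obtain $F$ by joining an \emph{apex} $z$ to all of $M$.

In a proper $3$-coloring of $M$, each $u_i$ would have the color of $a_i$, and no color would remain for $u$. After the edge $uu_1$ is deleted, $u$ can take the color of $a_1$. Thus $\chi(M)=4$, and $F$ is edge-color-critical with $\chi(F)=5$.

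\subsection{A construction with many edges}

Let $C$ be the complement of the $7$-cycle. Its vertex set is $\mathbb Z_7$, and $i,j$ are adjacent unless $i-j\in\{0,\pm1\}$. In $K_1\vee C$, the cone vertex and the vertices $0,2,-2$ form a clique. Blow up these four vertices into the classes of $T_{n-4,4}$, and call the result $A_n$. Apart from the class sizes, this is the first construction of \cite{WuLu} with two edges added. The added symmetry shortens the verification.

\begin{proposition}\label{prop:A}
For large $n$, the graph $A_n$ is $F$-free and non-$4$-partite, and $e(A_n)=\frac38n^2-\frac12n+O(1)$.
\end{proposition}

\begin{proof}
Independent sets of $C$ have at most two vertices, so $\chi(C)\ge4$ and $\chi(A_n)\ge5$. The vertices $\pm1$ are joined to two large classes each, and the vertices $\pm3$ to three each. Hence
\[
e(A_n)=\tfrac38(n-4)^2+10\cdot\tfrac n4+O(1)=\tfrac38n^2-\tfrac12n+O(1).
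\]

There is no homomorphism from $M$ to $C$. (This is a case of a result of Chang, Huang and Zhu \cite{CHZ}, and we check it directly.) Up to rotation, the only triangle of $C$ is $\{0,2,-2\}$. The corresponding shadows must be sent into $\{0\}$, $\{2,3\}$ and $\{-2,-3\}$. The root is then sent into $N_C(0)=\{2,3\}\cup\{-2,-3\}$. Both of these pairs are independent, so the root cannot be adjacent to all three shadows.

A copy of $F$ in $A_n$ would give a homomorphism from $M$ into a vertex neighborhood of $K_1\vee C$. The neighborhood of the cone vertex is $C$. Every other neighborhood consists of the cone vertex and two independent pairs, so it is $3$-colorable. In neither case does such a homomorphism exist.
\end{proof}

\subsection{A construction with large spectral radius}

Choose vertices $c_1,\dots,c_4$ of $T_{n-1,4}$, one in each class. Delete the six edges between them, and add a vertex $c_0$ joined to $c_1,\dots,c_4$. This is the graph $B_n$ of \cite{WuLu}.

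\begin{proposition}\label{prop:B}
For large $n$, the graph $B_n$ is $F$-free and non-$4$-partite, and $\rho(B_n)\ge\frac34(n-1)-O(n^{-1})$.
\end{proposition}

\begin{proof}
A proper $4$-coloring of $B_n-c_0$ gives each class its own color, so it cannot be extended to $c_0$. The neighborhood of $c_0$ is independent. Any other neighborhood lies within three classes, except that $N(c_i)$ also contains $c_0$ as an isolated vertex. So all neighborhoods are $3$-colorable, and $B_n$ is $F$-free. Finally, $\rho(B_n)$ is at least the average degree of $B_n-c_0$, which is $2(t_4(n-1)-6)/(n-1)$.
\end{proof}

\section{Missing pairs and finite counting}\label{sec:finite}

Let $P_1,\dots,P_4$ be a partition of the vertex set of a graph $H$; we call it a \emph{$4$-partition} of $H$. An edge inside a class is \emph{internal}. Two nonadjacent vertices in different classes form a \emph{missing pair}.

Given nonnegative vertex weights $w$, assign the weight $w_vw_{v'}$ to each pair $vv'$. Let $w(H)$ be the total weight of the vertices, and put
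\[
q_H(w)=2\sum_{vv'\in E(H)}w_vw_{v'}.
\]
Let $\mis(w)$ and $\inte(w)$ be the total weights of the missing pairs and of the internal edges. Four numbers $p_i$ with sum $p$ satisfy $2\sum_{i<j}p_ip_j\le\frac34p^2$. Applying this to the weights of the classes gives
\begin{equation}\label{eq:basic}
q_H(w)\le\tfrac34\,w(H)^2-2\mis(w)+2\inte(w).
\end{equation}

\subsection{A vertex with neighbors in all four classes}

Call a $4$-partition of $H$ \emph{dense} if, for each $i$, every set of at most five vertices of $H$ outside $P_i$ has at least three common neighbors in $P_i$.

\begin{lemma}\label{lem:vertex}
Let $G$ be $F$-free, and let $P_1,\dots,P_4$ be a dense $4$-partition of an induced subgraph $H$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.4em]
\item The partition has no internal edge.
\item Suppose that $u\in V(G)\setminus V(H)$ has a neighbor in every class, and let $H+u$ be the subgraph induced by $V(H)\cup\{u\}$. If $0\le w_u\le w_v\le2$ for all $v\in V(H)$, then
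\[
q_{H+u}(w)\le\tfrac34\,w(H)^2+32.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We first show that
\begin{itemize}
\item[$(*)$] no vertex $u$ of $G$ has neighbors $u_1,u_2,u_3,z$ in four different classes such that $z$ is adjacent to $u_1,u_2,u_3$.
\end{itemize}
Suppose otherwise, say with $u_i\in P_i$ and $z\in P_4$. For $i=1,2,3$ in turn, use density to choose $a_i\in P_i\setminus\{u,u_i\}$ adjacent to $z$, to the two vertices $u_j$ with $j\ne i$, and to the vertices $a_j$ already chosen. This gives a copy of $F$ and proves $(*)$.

(i) Suppose that $uu_1$ is an edge inside $P_1$, say. By density, $u$ has neighbors $u_2\in P_2$ and $u_3\in P_3$, and $u,u_1,u_2,u_3$ have a common neighbor $z\in P_4$. This contradicts $(*)$.

(ii) Fix a neighbor $u_i\in P_i$ of $u$ for each $i$. By $(*)$, every other neighbor $z\in V(H)$ of $u$ forms a missing pair with some $u_i$. This pair weighs at least as much as the edge $zu$, and different vertices $z$ give different pairs. The four edges $uu_i$ weigh at most $16$ in total. So $q_{H+u}(w)\le q_H(w)+2\mis(w)+32$, and the bound follows from (i) and \eqref{eq:basic}.
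\end{proof}

\subsection{The cost of an internal edge}

The next lemma makes no density assumption.

\begin{lemma}\label{lem:edge}
Let $P_1,\dots,P_4$ be a $4$-partition of an $F$-free graph. Suppose that both ends of some internal edge have a neighbor in every class. Then there are at least $2\min_i|P_i|-16$ missing pairs.
\end{lemma}

\begin{proof}
Let $uv$ be the edge, say inside $P_1$. Put $u_1=v$ and $v_1=u$. For $i=2,3,4$ choose a neighbor $u_i\in P_i$ of $u$ and a neighbor $v_i\in P_i$ of $v$, possibly equal. Let $U=\{u_1,\dots,u_4,v_1,\dots,v_4\}$. Call a vertex of $P_i\setminus U$ \emph{good} if it is adjacent to all of $U\setminus P_i$. A \emph{good clique} is a clique of good vertices with at most one vertex in each class.

\medskip
\noindent\emph{Claim. If $a\in P_k\setminus U$ is adjacent to all three vertices of a good triangle disjoint from $P_k$, then $a$ has at least two non-neighbors in $U\setminus P_k$.}

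\smallskip
Put $a_k=a$, and denote the vertices of the triangle by $a_i\in P_i$, $i\ne k$. Fix $l\notin\{1,k\}$. Try to embed $F$ with apex $a_l$, root $u$, triangle $\{a_i:i\ne l\}$ and shadows $\{u_i:i\ne l\}$. These eight vertices are distinct. Every required edge is present, except possibly the two edges $au_j$ with $j\notin\{k,l\}$. Therefore $a$ has a non-neighbor in $\{u_j:j\notin\{k,l\}\}$. Using $v$ as the root, we see that it also has one in $\{v_j:j\notin\{k,l\}\}$.

If $k=1$, take $l=2,3,4$. Then $a$ has a non-neighbor among any two of $u_2,u_3,u_4$, so it has at least two. If $k\ne1$, say $k=4$, take $l=2$ with root $u$ and $l=3$ with root $v$. Then $a$ has a non-neighbor in each of the disjoint sets $\{v,u_3\}$ and $\{u,v_2\}$. This proves the claim.

\medskip
By the claim there is no good $K_4$, so every maximal good clique avoids some class. If a maximal good clique $Q$ avoids $P_k$, then each vertex of $P_k\setminus U$ forms a missing pair with a vertex of $U\cup Q$.

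Suppose first that two different classes $P_k$ and $P_l$ are avoided by maximal good cliques $Q$ and $Q'$, respectively, where $Q=Q'$ is allowed. Put $R=U\cup Q\cup Q'$, so that $|R|\le14$. Each vertex of $(P_k\cup P_l)\setminus R$ forms a missing pair with a vertex of $R$. This gives at least $|P_k|+|P_l|-14$ missing pairs.

Otherwise there is a class $P_k$ such that every maximal good clique is a triangle avoiding $P_k$. In particular, $P_k$ contains no good vertex. Fix one such triangle $Q$, and let $a\in P_k\setminus U$. If $a$ is adjacent to all of $Q$, then it lies in two missing pairs by the claim. If not, then it forms one missing pair with a vertex of $Q$ and, since it is not good, another with a vertex of $U$. This gives at least $2(|P_k|-8)$ missing pairs.
\end{proof}

\section{Global reduction to the two counting lemmas}\label{sec:global}

We use the following known results. They hold for every edge-color-critical graph of chromatic number $5$, and in particular for $F$.

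\begin{theorem}\label{thm:quoted}
Let $H$ be an $F$-free graph of sufficiently large order $N$.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=2.4em]
\item \textup{(Nikiforov \cite{Nikiforov2009})} $\rho(H)\le\rho(T_{N,4})\le\frac34N$.
\item \textup{(Erd\H{o}s and Simonovits \cite{ErdosSimonovits})} If $H$ has minimum degree at least $0.74N$, then $H$ is $4$-partite.
\end{enumerate}
\end{theorem}

The threshold in \cite{ErdosSimonovits} is $\frac8{11}N+O(1)$, so (b) is a weak form of that theorem.

If $\rho(G)<\frac34n-2$, then $e(G)\le\frac12n\rho(G)<\frac38n^2-n$, and Theorem~\ref{thm:bounds} holds trivially. So throughout this section $n$ is large and $G$ is an $F$-free non-$4$-partite graph of order $n$ with
\[
\rho:=\rho(G)\ge\tfrac34n-2.
\]
Let $x$ be a nonnegative eigenvector for $\rho$, scaled so that $\sum_vx_v^2=n$. Then $q_G(x)=\rho n$. Since $\rho x_v\le x(G)\le n$, we have $x_v^2\le2$ for every $v$. Put
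\[
\eps=10^{-3},\qquad S=\{v:x_v^2<1-\eps\}.
\]

\subsection{Cleaning with the Perron vector}

Let $X\subseteq S$ with $|X|\le3000$, and put $\sigma=\sum_{v\in X}x_v^2\le(1-\eps)|X|$. The eigenvalue equations at the vertices of $X$ give $q_{G-X}(x)\ge\rho n-2\rho\sigma$. Dividing by $n-\sigma$ and using $\rho\le\frac34n$, we obtain
\begin{equation}\label{eq:delete}
\rho\le\frac{q_{G-X}(x)}{\sum_{v\notin X}x_v^2}+\tfrac34(1-\eps)|X|+O(n^{-1}).
\end{equation}

\begin{lemma}\label{lem:core}
We have $|S|<3000$, and $d(s)\le\frac34n+O(1)$ for all $s\in S$. Moreover, $G-S$ has a dense $4$-partition $V_1,\dots,V_4$ with $|V_i|\ge0.243n$ for all $i$.
\end{lemma}

\begin{proof}
Suppose that $X\subseteq S$ has exactly $3000$ vertices. By Theorem~\ref{thm:quoted}(a), the quotient in \eqref{eq:delete} is at most $\rho(G-X)\le\frac34(n-3000)$. Hence $\rho\le\frac34n-\frac94+O(n^{-1})$, a contradiction. So $|S|<3000$.

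For $s\in S$ we have $\sqrt{1-\eps}\,(d(s)-|S|)\le\rho x_s\le\sqrt{1-\eps}\,\rho$. Thus $d(s)\le\frac34n+|S|$.

Now let $v\notin S$ have degree $d$. At least $n-d-|S|$ vertices lie outside $N(v)\cup S$, so
\[
\sum_{v'\in N(v)}x_{v'}^2\le n-(1-\eps)(n-d-|S|)\le d+\eps n+|S|.
\]
By Cauchy--Schwarz, $(1-\eps)\rho^2\le(\rho x_v)^2\le d(d+\eps n+|S|)$. It follows that
\[
d\ge(1-\eps)\rho-\eps n-|S|\ge0.74825n-O(1).
\]
So $G-S$ has minimum degree at least $0.748n$. By Theorem~\ref{thm:quoted}(b), its vertex set splits into independent sets $V_1,\dots,V_4$. The degree bound shows that each of them has at most $0.252n$ vertices, and hence each has at least $0.243n$. Every vertex therefore lies in at most $(1-0.748-0.243)n=0.009n$ missing pairs. Since $5\cdot0.009<0.243$, the partition is dense.
\end{proof}

We say that $G$ has \emph{type I} if there are a set $X\subseteq S$ and a vertex $u\notin X$ such that
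\begin{itemize}
\item $H=G-X-u$ has a dense $4$-partition in which $u$ has a neighbor in every class, and
\item $x_u\le x_v$ for all $v\in V(H)$.
\end{itemize}
Otherwise $G$ has \emph{type II}.

\subsection{Graphs of type I}

\begin{lemma}\label{lem:typeI}
Suppose that $G$ has type I, and put $k=|X|$. Then
\[
e(G)\le\tfrac38(n-1)^2+O(1)
\qquad\text{and}\qquad
\rho\le\tfrac34(n-1-\eps k)+O(n^{-1}).
\]
If $k=0$, then also $\rho^2\le\frac32e(G)+32$.
\end{lemma}

\begin{proof}
Note that $H+u=G-X$ and $k<3000$. We apply Lemma~\ref{lem:vertex}(ii) with three choices of weights.

With all weights equal to $1$, and with the degree bound of Lemma~\ref{lem:core} for the vertices of $X$, we get
\[
2e(G)\le\tfrac34(n-1-k)^2+2k\cdot\tfrac34n+O(1)=\tfrac34(n-1)^2+O(1).
\]

With $w=x$, Cauchy--Schwarz gives
\[
q_{G-X}(x)\le\tfrac34\,x(H)^2+32\le\tfrac34(n-1-k)\sum_{v\notin X}x_v^2+32.
\]
Substituting this in \eqref{eq:delete} gives the bound on $\rho$.

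Finally, let $k=0$ and $w_v=x_v^2$. As in \cite{Nikiforov2002}, Cauchy--Schwarz over the edges gives
\[
(\rho n)^2=q_G(x)^2\le2e(G)\,q_G(w)\le2e(G)\bigl(\tfrac34n^2+32\bigr).
\]
Divide by $n^2$ and use $2e(G)\le n^2$.
\end{proof}

\subsection{Graphs of type II}

\begin{lemma}\label{lem:typeII}
If $G$ has type II, then $e(G)\le\frac38n^2-\frac12n+O(1)$ and $\rho\le\frac34n-0.76$.
\end{lemma}

\begin{proof}
No vertex $u\in S$ has a neighbor in every $V_i$, since otherwise $G$ would have type I with $X=S\setminus\{u\}$. Hence $V_1,\dots,V_4$ extends to a $4$-partition $P_1,\dots,P_4$ of $G$ whose internal edges all lie within $S$. Among such extensions, take one with the fewest internal edges. There are $O(1)$ of these edges, and there is at least one because $\chi(G)>4$. Each end of an internal edge has a neighbor in every class, since otherwise we could move it and reduce their number. By Lemma~\ref{lem:edge}, there are at least $2p-16$ missing pairs, where $p=\min_i|P_i|\ge0.243n$.

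\medskip
\noindent\emph{The number of edges.}
Write $p=\frac n4-h$. Then
\[
\sum_{i<j}|P_i||P_j|=\tfrac38n^2-\tfrac12\sum_i\bigl(|P_i|-\tfrac n4\bigr)^2\le\tfrac38n^2-\tfrac12h^2.
\]
Since $2h-\frac12h^2\le2$, it follows that
\[
e(G)\le\tfrac38n^2-\tfrac12h^2-2\bigl(\tfrac n4-h\bigr)+O(1)\le\tfrac38n^2-\tfrac12n+O(1).
\]

\medskip
\noindent\emph{The spectral radius.}
Let $\alpha\le\beta$ be the two smallest entries of $x$, and let $u$ be a vertex with $x_u=\alpha$. We claim that at least $0.24n$ missing pairs avoid $u$. Suppose not. Each class of the induced partition of $G-u$ has at least $0.243n-1$ vertices, so this partition is dense. By Lemma~\ref{lem:vertex}(i) it is a proper $4$-coloring of $G-u$. Since $\chi(G)>4$, the vertex $u$ has a neighbor in every class. Then $G$ has type I with $X=\varnothing$, a contradiction.

There are at least $0.486n-16$ missing pairs in all, and only $O(1)$ of them lie within $S$. We can therefore choose two disjoint families of at least $0.23n$ missing pairs each, such that every chosen pair has an end outside $S$ and the pairs of the first family avoid $u$. An end outside $S$ has entry at least $0.999$. The other end has entry at least $\beta$ in the first family, and at least $\alpha$ in the second. Hence
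\[
2\mis(x)\ge2\cdot0.999\cdot0.23\,(\alpha+\beta)n\ge0.45(\alpha+\beta)n.
\]
Put $\tau=(1-\alpha)^2+(1-\beta)^2\le2$. From $\sum_vx_v^2=n$ we get
\[
x(G)=n-\tfrac12\sum_v(1-x_v)^2\le n-\tfrac12\tau.
\]
Since $\inte(x)=O(1)$, inequality \eqref{eq:basic} now gives
\[
\rho n\le\tfrac34n^2-\bigl(\tfrac34\tau+0.45(\alpha+\beta)\bigr)n+O(1).
\]
For every real $y$,
\[
\tfrac34(1-y)^2+0.45y=\tfrac34(y-0.7)^2+0.3825\ge0.3825.
\]
Taking $y=\alpha$ and $y=\beta$, we conclude that $\rho\le\frac34n-0.765+O(n^{-1})\le\frac34n-0.76$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bounds}]
By Lemmas~\ref{lem:typeI} and~\ref{lem:typeII}, parts (i) and (ii) hold for both types. Under the hypothesis of (iii), Lemma~\ref{lem:typeII} rules out type II. Since $\frac34\eps>10^{-4}$, Lemma~\ref{lem:typeI} then forces $k=0$, and it gives both bounds on $e(G)$.
\end{proof}

\section{Proof of the main theorem and concluding remarks}\label{sec:main}

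\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:A} and Theorem~\ref{thm:bounds}(i) give $\ex_5(n,F)=t_4(n)-\frac n2+O(1)$. Let $G\in\SPEX_5(n,F)$. Proposition~\ref{prop:B} and Theorem~\ref{thm:bounds}(ii) give
\[
\rho(G)=\tfrac34(n-1)+O(n^{-1}).
\]
So Theorem~\ref{thm:bounds}(iii) applies, and both of its bounds equal $\frac38(n-1)^2+O(1)$. Thus
\[
e(G)=t_4(n)-\tfrac34n+O(1).
\]
For large $n$ this is less than $\ex_5(n,F)$, and therefore $G\notin\EX_5(n,F)$.
\end{proof}

\subsection{Concluding remarks}

The proof uses spectral extremality only through the inequality $\rho(G)\ge\rho(B_n)$. By Theorem~\ref{thm:bounds}(iii), the separation persists near the maximum. For large $n$, every $F$-free non-$4$-partite graph with spectral radius at least $\frac34(n-1)-10^{-4}$ has at most $\ex_5(n,F)-\frac n4+O(1)$ edges. We have not tried to optimize the constant $10^{-4}$.

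The longer argument of Wu and Lu gives structural information beyond Theorem~\ref{thm:main}: every spectral-extremal graph is a blow-up of a graph of bounded order. We do not reprove this, since the theorem does not require it.

\end{document}
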